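\documentclass[twocolumn,prd,amsmath,amssymb]{revtex4}

\begin{document}
\title{Sharp K\'arolyh\'azy relation for (brane induced) space-time\\
and its independence of the shape of extra space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first determine how well a set of mutually gravitating clocks can
keep time. The clocks are held at rest and gravitate through their
total energies. Their construction, joint state and individual
read-outs are arbitrary, and the interaction may contain all orders
in Newton's constant. For long running times we find a necessary and
sufficient condition on their errors. For two clocks it gives the
K\'arolyh\'azy relation with the best possible coefficient. We then
put the clocks on a brane and bound their coupling from below for a
general warped extra space. The enhancement of the uncertainty by a
low fundamental scale of gravity cannot be removed by shape moduli,
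contrary to an earlier proposal. In a smooth extra space, compact or
open, its suppression requires either a violation of the null energy
condition or a warp factor growing away from the brane, on a length
scale as short as the distance between the clocks.
\end{abstract}

\maketitle

\subsection*{Introduction}

A coordinate system has physical meaning only if it can be built out
of matter, and the time coordinate is then what a set of clocks shows.
These clocks obey quantum mechanics and they gravitate, so they
disturb one another. Let us set $\hbar=c=1$ and denote by $-U(r)$ the
potential of a unit mass at distance $r$. A clock that resolves the
time $\delta$ has an energy spread $\gtrsim1/\delta$. It makes the
rate of a neighboring clock uncertain by $U/\delta$, and the reading
of that clock after a time $t$ uncertain by $tU/\delta$. One therefore
expects
\begin{equation}\label{guess}
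\delta^2\gtrsim t\,U(r)~.
\end{equation}
For $U=l_P^2/r$ and $r\sim\delta$ this is the K\'arolyh\'azy relation
$\delta^3\gtrsim l_P^2t$ \cite{Karol}, which has also been argued from
the spreading and collapse of a free clock \cite{SW,NvD}.

Maziashvili \cite{Maz} carried such estimates over to a brane with $n$
large extra dimensions \cite{ADD} and fundamental length $l_F$. He
obtained the much larger uncertainty
\begin{equation}\label{old}
\delta^{3+n}\gtrsim l_F^{2+n}\,t~.
\end{equation}
He also proposed that for compact extra dimensions the shape moduli
\cite{Di} can remove this enhancement at fixed $l_F$.

Estimates of this kind add up errors that might be made to cancel, and
they assume a particular way of reading the clock. The spreading
argument, for instance, is evaded by attaching the clock to a massive
support \cite{BO}. The time dilation argument has since been refined.
Castro-Ruiz, Giacomini and Brukner \cite{CGB} formulated it as an
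entangling interaction and obtained a relation of the form
(\ref{guess}) for initially uncorrelated clocks. Gambini and Pullin
\cite{GP} gave a version based on error propagation. The closest work
to ours is that of Berger \cite{Berger}. For an ensemble of clocks in
any state, all at the same distance $r$ from a probe, he finds a total
squared error of at least $l_P^2t/r$ by adding the resolution and the
redshift noise in quadrature. He also shows that with two different
distances entanglement can cancel the redshift noise at the probe.
These works concern four dimensions, and they leave open what a
general set of entangled clocks can achieve when each has to show the
time.

We first answer this question for long running times, with a lower
bound and a construction that meets it. We then bound $U(r)$ on a
brane in terms of the geometry near the brane alone. Together the two
results replace Eq.(\ref{old}) by the inequality (\ref{main}), which
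treats spatial and temporal resolution separately and applies to
curved and warped extra spaces. Finally we return to the shape moduli.

\subsection*{Gravitating clocks}

Consider $N$ bodies held at fixed positions and exchanging no signals.
Body $i$ has its own Hilbert space and an energy operator $h_i$, which
includes its rest mass and any control mechanism it carries. Since the
body must not collapse, we take the spectrum of $h_i$ to lie in a
bounded interval. The product of these intervals is a closed box
$\mathcal B$. As in \cite{Maz,CGB}, we assume that each body
gravitates through its total energy alone. The Hamiltonian for the
time $s$ of a distant observer is then
\begin{equation}\label{ham}
H=F(h_1,\dots,h_N)~.
\end{equation}
Here $F$ is any smooth function on $\mathcal B$ with
$F_i\equiv\partial F/\partial E_i\geq c_0>0$, so that no clock is
infinitely redshifted. To first order in Newton's constant
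\cite{CGB},
\begin{equation}\label{first}
F=\sum_iE_i-\sum_{i<j}U(r_{ij})E_iE_j~,\qquad E_i\geq0~.
\end{equation}
The relevant coupling will be
\begin{equation}\label{kappa}
\kappa_{ij}(E)=-\frac{F_{ij}}{F_iF_j}~,\qquad
F_{ij}\equiv\frac{\partial^2F}{\partial E_i\partial E_j}~.
\end{equation}
For the function (\ref{first}) and $i\neq j$ it equals
$U(r_{ij})/F_iF_j\geq U(r_{ij})$. This combination appears in
\cite{Berger} as the coupling that is insensitive to recalibration of
the clocks.

The initial state $\psi$ is arbitrary. Mixed states are included by
adding an inert purifying system. Clock $i$ is read by an arbitrary
positive operator valued measure $\mathcal E_i(dx)$ on its own Hilbert
space, the outcome $x$ being the time shown. With
$\psi_s=e^{-iHs}\psi$, its error over the running time $t$ is defined
by
\begin{equation}\label{error}
\delta_i^2=\sup_{0\leq s\leq t}\int(x-s)^2
\langle\psi_s|\mathcal E_i(dx)|\psi_s\rangle~.
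\end{equation}
The reading need not be unbiased or covariant. Only one reading is
made in each run, so the disturbance it causes plays no role.

\subsection*{Lower bound on the clock errors}

We shall show that a late reading of one clock fails to commute with
an early reading of another. Commutators at unequal times were used in
\cite{CGH} to limit position measurements of a free mass. The
difficulty here is that nothing is known about the reading operators
beyond Eq.(\ref{error}).

We fix a unit of time and take $t$ large. The letter $C$ and the
symbol $O(\cdot)$ stand for bounds that depend only on $\mathcal B$,
$c_0$ and finitely many derivatives of $F$. They do not depend on the
state, the spectra or the read-outs. We write
$Z(s)=e^{iHs}Ze^{-iHs}$, and a dot means $d/ds$.

{\bf \emph{Step} 1. -} At fixed $t$ each $h_i$ can be approximated in
norm by an operator with finitely many eigenvalues, which changes
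$\delta_i$ and $\langle\kappa_{ij}(h)\rangle$ arbitrarily little. We
may therefore assume finite spectra. Let $\Pi_E$ be the joint
eigenprojectors, put $\omega_i=E_i-E_i'$, and define
\[
m\circ Z=\sum_{E,E'}m(E,E')\,\Pi_EZ\,\Pi_{E'}~.
\]
A plane wave $m=e^{ix\cdot E-ix'\cdot E'}$ just multiplies $Z$ by
unitaries on the left and on the right. Fourier decomposition thus
gives the standard estimate
\begin{equation}\label{mult}
\|m\circ Z\|\leq C\|Z\|
\end{equation}
for each fixed smooth $m$ on $\mathcal B\times\mathcal B$, after $m$
is extended to a smooth function of compact support. For the same
reason it holds, uniformly in $a>0$, for $m=\chi(\omega_i/a)$ with a
fixed smooth $\chi$ of compact support.

We say that an operator $A$ of clock $i$ has bandwidth $a$ if its
blocks vanish for $|\omega_i|>a$. Fix $\chi$ equal to $1$ on $[-1,1]$
and to $0$ outside $[-2,2]$. Applying Eq.(\ref{mult}) to the function
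$x\chi(x)$ gives Bernstein's inequality for such an operator,
\begin{equation}\label{bern}
\|[h_i,A]\|\leq Ca\|A\|~.
\end{equation}

{\bf \emph{Step} 2. -} Let $A$ and $B$ be operators of clocks 1 and 2,
of bandwidth $a$ and unit norm. Suppressing the other energies, which
$A$ and $B$ do not change, put
\begin{align*}
\Omega_1&=F(E_1,E_2)-F(E_1',E_2)~,\\
\Omega_2&=F(E_1',E_2)-F(E_1',E_2')~,\\
\Gamma&=\Omega_1-F(E_1,E_2')+F(E_1',E_2')~.
\end{align*}
In $Z=A(s)B(s')$ the intermediate energies are $(E_1',E_2)$, and the
block $\Pi_EAB\,\Pi_{E'}$ carries the phase $s\Omega_1+s'\Omega_2$. In
$B(s')A(s)$ they are $(E_1,E_2')$, and the same block carries the
phase $s(\Omega_1-\Gamma)+s'(\Omega_2+\Gamma)$. With $\tau=s-s'$ we
thus have exactly
\begin{equation}\label{exact}
[A(s),B(s')]=\left(1-e^{-i\tau\Gamma}\right)\circ Z~.
\end{equation}

Now $\Omega_i=g_i\omega_i$ and $\Gamma=g\,\omega_1\omega_2$, where
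$g_i\geq c_0$ and $g$ are averages of $F_i$ and $F_{12}$. They are
smooth in $(E,E')$ and reduce to $F_i$ and $F_{12}$ at $E'=E$.
Multiplication by $\omega_1\omega_2$ replaces $A,B$ by
$[h_1,A],[h_2,B]$, which have the same bandwidth. Hence
Eqs.(\ref{mult},\,\ref{bern}) give
$\|\Gamma^\nu\circ Z\|\leq(Ca^2)^\nu$ for all integers $\nu\geq1$. It
follows that the right side of Eq.(\ref{exact}) differs from
$i\tau\Gamma\circ Z$ by at most $C\tau^2a^4$ in norm. For
$|\tau|a^2\leq1$ one sums the exponential series. For $|\tau|a^2>1$ it
is enough that the two operators have norms at most $2$ and
$C|\tau|a^2$.

Next put $m=-g/g_1g_2$, so that $m(E,E)=\kappa_{12}(E)$ and
\[
\Gamma\circ Z=m\circ\big(\dot A(s)\dot B(s')\big)~.
\]
On the blocks that occur,
$m(E,E')-m(E,E)=m_1\omega_1+m_2\omega_2$ with smooth $m_1,m_2$. By
Eqs.(\ref{mult},\,\ref{bern}) each factor $\omega_i$ and each time
derivative costs $Ca$. So $m$ can be replaced by left multiplication
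with $\kappa_{12}(h)$ at the price $Ca^3$, and in operator norm
\begin{multline}\label{comm}
[A(s),B(s')]=i\tau\,\kappa_{12}(h)\dot A(s)\dot B(s')\\
+O(\tau^2a^4+|\tau|a^3)~.
\end{multline}

{\bf \emph{Step} 3. -} Suppose $\delta_1,\delta_2\leq t^{2/3}$; the
optimal errors will turn out to be of order $t^{1/2}$. Moving outcomes
outside $[0,t]$ to the nearer end point does not increase the error,
so we may assume that $X_i=\int x\,\mathcal E_i(dx)$ has norm at most
$t$. Since $(X_i-s)^2\leq\int(x-s)^2\mathcal E_i(dx)$,
\begin{equation}\label{track}
\|(X_i(s)-s)\psi\|\leq\delta_i~,\qquad0\leq s\leq t~.
\end{equation}
For other $s$ the left side is at most $t+|s|$.

Fix an even Schwartz function $v\geq0$ of unit integral whose Fourier
transform is supported in $[-1,1]$. Define
\[
W=t^{7/8}~,\qquad s_-=t^{15/16}~,\qquad s_+=t-t^{15/16}~,
\]
\[
v_\pm(s)=\frac1W\,v\Big(\frac{s-s_\pm}{W}\Big)~,\quad
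Y_i^\pm=\int v_\pm(s)X_i(s)\,ds~.
\]
The centers $s_\pm$ lie $t^{1/16}$ widths inside $[0,t]$. The
contribution of $s\notin[0,t]$ to the integrals below is therefore
smaller than any power of $1/t$. By Eq.(\ref{track}) the vectors
$x_i=(Y_i^+-s_+)\psi$ and $y_i=(Y_i^--s_-)\psi$ satisfy
\begin{equation}\label{norms}
\|x_i\|,~\|y_i\|\leq\delta_i+O(1/t)~.
\end{equation}

The weights $v_\pm$, $sv_\pm$ and their derivatives contain only
frequencies up to $1/W$. A block of $X_i(s)$ oscillates with a
frequency of at least $c_0|\omega_i|$. In integrals against these
weights we may thus exchange $X_i$ freely with
$\chi(c_0W\omega_i)\circ X_i$. The latter is an operator of clock $i$
with bandwidth $2/c_0W$ and norm at most $Ct$. Applying
Eq.(\ref{comm}) to it and integrating, we get
\begin{equation}\label{YY}
[Y_1^+,Y_2^-]=i\kappa_{12}(h)(A_1B_0-A_0B_1)+O(t^{1/2})~,
\end{equation}
where the remainder comes from $t^2(t^2W^{-4}+tW^{-3})$, and for
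$\nu=0,1$
\begin{align*}
A_\nu&=-\int(s^\nu v_+)'\,X_1(s)\,ds~,\\
B_\nu&=-\int(s^\nu v_-)'\,X_2(s)\,ds~.
\end{align*}

{\bf \emph{Step} 4. -} We have
$\int|(s^\nu v_\pm)'|\,ds\leq Ct^\nu/W$ and
$-\int(s^\nu v_\pm)'s\,ds=s_\pm^\nu$. Hence
$\|A_\nu\|\leq Ct^{\nu+1/8}$, and Eq.(\ref{track}) with
$\delta_i/W\leq t^{-5/24}$ gives
\begin{align*}
A_\nu\psi&=s_+^\nu\psi+O(t^{\nu-5/24})~,\\
B_\nu\psi&=s_-^\nu\psi+O(t^{\nu-5/24})~.
\end{align*}
Therefore
\[
(A_1B_0-A_0B_1)\psi=(s_+-s_-)\psi+O(t^{11/12})~.
\]
We now take the expectation value of Eq.(\ref{YY}) in $\psi$. For any
two clocks $i\neq j$ with errors at most $t^{2/3}$ it reads
\begin{equation}\label{key}
{\rm Im}\,\langle x_i|y_j\rangle=
\frac t2\,\langle\kappa_{ij}(h)\rangle+O(t^{15/16})~.
\end{equation}
The Schwarz inequality and Eq.(\ref{norms}) then give
\begin{equation}\label{pair}
\delta_i\,\delta_j\geq\frac t2\,|\langle\kappa_{ij}(h)\rangle|
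-Ct^{15/16}~.
\end{equation}

Equation (\ref{key}) also constrains the whole set of clocks. Put
$z_i=-iy_i$ and form the Gram matrices
\[
P^\pm_{ij}=\frac1{4t}\,{\rm Re}\,
\langle x_i\pm z_i|x_j\pm z_j\rangle~.
\]
The diagonal of their sum is $(\|x_i\|^2+\|y_i\|^2)/2t$. Their
difference is the symmetric part of
${\rm Im}\,\langle x_i|y_j\rangle/t$. Consider any sequence of clock
systems with $t\to\infty$, $\limsup\delta_i^2/t\leq d_i<\infty$ and
$\langle\kappa_{ij}(h)\rangle\to\bar\kappa_{ij}$. The matrices $P^\pm$
are bounded, so a subsequence converges. We conclude that \emph{there
exist real positive semidefinite matrices $P^\pm$ with}
\begin{equation}\label{sdp}
\begin{split}
(P^+-P^-)_{ij}&=\tfrac12\,\bar\kappa_{ij}\qquad(i\neq j)~,\\
(P^++P^-)_{ii}&\leq d_i~.
\end{split}
\end{equation}

\subsection*{Optimal clocks}

Condition (\ref{sdp}) is also sufficient. Let $E$ be an interior point
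of $\mathcal B$, and suppose that Eq.(\ref{sdp}) holds with
$\bar\kappa=\kappa(E)$. For $\gamma>0$ put
\[
M=P^+-P^-~,\qquad P=P^++P^-+\gamma\mathbf 1~.
\]
Then $-P\leq M\leq P$. Thus $P^{-1/2}MP^{-1/2}$ has norm at most one,
which means $MP^{-1}M\leq P$.

Let clock $i$ have wave functions of a variable
$p_i\in[-\Lambda,\Lambda]$ and the energy
\[
h_i=E_i+\frac1{F_i}\left[\frac{p_i}{\sqrt t}
+(\kappa_{ii}-2M_{ii})\frac{p_i^2}{2t}\right]~,
\]
with $F_i$ and $\kappa_{ii}$ evaluated at $E$. For large $t$ these
energies lie in $\mathcal B$, and Taylor expansion gives
\begin{equation}\label{rate}
\sqrt t\,\frac{\partial H}{\partial p_i}
=1-\frac{2(Mp)_i}{\sqrt t}+O(1/t)~.
\end{equation}
In this section the remainders may depend on $E$, $M$, $P$ and
$\Lambda$. We read the clock by measuring $t/2+\sqrt t\,q_i$, where
$q_i=i\partial/\partial p_i$. More precisely, $\mathcal E_i$ is the
spectral measure of this operator on the whole line, compressed to
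the interval.

Prepare the clocks so that at $s=t/2$ their wave function $\phi(p)$ is
real, smooth and supported inside the cube $|p_i|<\Lambda$. Put
$u=s-t/2$. Since $q_i$ evolves into
$q_i+u\,\partial H/\partial p_i$, Eq.(\ref{rate}) shows that the mean
square error at time $s$ is
\[
t\,\Big\|\Big(q_i-\frac{2u}t(Mp)_i\Big)\phi\Big\|^2+O(\sqrt t)~.
\]
The cross term vanishes for real $\phi$, and $|2u/t|\leq1$. Hence
\[
\limsup_{t\to\infty}\delta_i^2/t\leq
\langle q_i^2\rangle+\langle(Mp)_i^2\rangle~.
\]
As is usual in quantum estimation \cite{Holevo}, we choose a Gaussian,
$\phi\propto\exp(-p^TPp/2)$. The right side is then
\[
\tfrac12(P+MP^{-1}M)_{ii}\leq P_{ii}\leq d_i+\gamma~.
\]
A smooth cutoff of the Gaussian at large $\Lambda$ adds at most
another $\gamma$. Letting $\gamma\to0$ slowly as $t\to\infty$ gives
$\limsup\delta_i^2/t\leq d_i$.

Thus \emph{for clocks whose energies concentrate at $E$, the errors
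$\delta_i^2\leq(d_i+o(1))t$ can be reached if and only if
Eq.(\ref{sdp}) has a solution with $\bar\kappa=\kappa(E)$.} For two
clocks with $\kappa_{12}>0$ and any $\lambda>0$, the matrices
\[
P^\pm=\frac{\kappa_{12}}4
\begin{pmatrix}\lambda&\pm1\\ \pm1&1/\lambda\end{pmatrix}
\]
give $\sqrt{d_1d_2}=\kappa_{12}/2$. The coefficient in
Eq.(\ref{pair}) is therefore optimal for every ratio of the two
errors.

\subsection*{K\'arolyh\'azy relation in four dimensions}

Let us apply this to the interaction (\ref{first}). For two clocks we
take $U=U(r)$ as the unit of time and allow $0\leq UE_i\leq1/2$. The
function $F$ then contains no parameter, and $C$ is a pure number. For
$\delta_i\leq t^{2/3}U^{1/3}$, Eq.(\ref{pair}) becomes
\begin{equation}\label{pairU}
\delta_1\delta_2\geq\frac{1-\epsilon}2\,t\,U(r)~,\qquad
\epsilon=C\left(\frac Ut\right)^{1/16}.
\end{equation}
We always assume $t\gg U$. The restriction on $\delta_i$ can be
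dropped if $\delta_1\delta_2$ is replaced by $\max\delta_i^2$, because
larger errors satisfy that inequality trivially. Terms of higher order
in $F$ only replace $U$ by $\langle\kappa_{12}\rangle$ and change $C$.
Statements of optimality below refer to the weak field limit, where
$\kappa_{ij}\to U(r_{ij})$.

With $U=l_P^2/r$ we obtain
\begin{equation}\label{karol}
r\,\delta_1\delta_2\geq\frac{1-\epsilon}2\,l_P^2\,t~.
\end{equation}
If $r$, $\delta_1$ and $\delta_2$ are all at most $\delta l$, this is
the K\'arolyh\'azy relation for $\delta l$. Equation (\ref{karol})
also implies $\delta_1^2+\delta_2^2\geq(1-\epsilon)l_P^2t/r$. This
agrees with the value in \cite{Berger}, and it requires no assumption
that different errors are independent.

Only two clocks were read in deriving Eq.(\ref{pair}). The other
bodies may be shields, placed anywhere and entangled with the clocks
in any way. For the interaction (\ref{first}) they cannot lower the
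leading term below $tU/2$. This does not contradict the shielding
found in \cite{Berger}, where two shells with different couplings to
the probe serve as a single clock. Such a composite clock does not
gravitate through its total energy alone, and we claim no bound for
it.

One might expect a large number of clocks to do much worse than two.
In the model of \cite{CGB}, where all pairs have the same coupling
$U$, the decoherence time of uncorrelated clocks falls as $N^{-1/2}$.
However, Eq.(\ref{sdp}) is solved in this model by $P^+_{ij}=U/2$ for
all $i,j$ and $P^-=0$. Suitably entangled clocks therefore reach the
two-clock value $\delta_i^2=tU/2$ for every fixed $N$.

A similar statement holds for any arrangement in space with smallest
separation $r$. Following Onsager \cite{Onsager}, spread each unit
mass over a sphere of radius $r/2$. The matrix of Coulomb integrals of
these spheres is positive semidefinite. Its entries are $U(r_{ij})$
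off the diagonal and $2U(r)$ on it. Taking $P^+$ to be half of this
matrix and $P^-=0$, we find that the best common error obeys
\begin{equation}\label{net}
\frac{l_P^2}{2r}\leq\lim_{t\to\infty}\frac{\delta^2_{\rm opt}}t
\leq\frac{l_P^2}r~,
\end{equation}
whatever the number of clocks.

\subsection*{Warped braneworld setup}

Consider Einstein gravity in $4+n$ dimensions, with Newton constant
$G_{4+n}$, on the background
\begin{equation}\label{metric}
ds^2=e^{2\sigma(y)}\left(\eta_{\mu\nu}dx^\mu dx^\nu
+ds_\Sigma^2\right)~.
\end{equation}
The signature is mostly plus, and the extra space $\Sigma$ may be
compact or open. The brane is a probe at a smooth point $y_0$, where
we set $\sigma(y_0)=0$, and its matter couples to the induced metric.
We fix the fundamental length by
\[
l_F^{2+n}=\frac{8\pi G_{4+n}}{(n+2)\mathcal S}~,
\]
where $\mathcal S$ is the area of the unit sphere $S^{n+2}$. With this
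choice $U=l_F^{2+n}/r^{1+n}$ in flat infinite space.

Put $f=(n+2)\sigma$ and $\Delta_f=e^{-f}\nabla\cdot e^f\nabla$. For
any matter supporting the background, the spin-two KK modes satisfy
$-\Delta_f\zeta_j=m_j^2\zeta_j$ on $\Sigma$ \cite{CEHS}. We normalize
them by $\int e^f\zeta_j^2=1$. Their exchange between static masses
gives
\[
U=\frac{G_{4+n}}r\Big[\zeta_0^2(y_0)+\frac43\sum_{m_j>0}
\zeta_j^2(y_0)\,e^{-m_jr}\Big]+U_{\rm sc}~.
\]
The zero mode is omitted if it is not normalizable, and the sum is an
integral for a continuous spectrum. Apart from spin two, only scalars
couple to a conserved stress tensor on the brane. We assume that there
are no ghosts or tachyons, so the scalars attract and
$U_{\rm sc}\geq0$. Consequently
\begin{equation}\label{UG}
U(r)\geq4\pi G_{4+n}\,\mathcal G(r)
=\frac{n+2}2\,\mathcal S\,l_F^{2+n}\,\mathcal G(r)~,
\end{equation}
where $\mathcal G(r)=\sum_j\zeta_j^2(y_0)e^{-m_jr}/4\pi r$. This is
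the positive Green function of $-\Delta_f$ on
$\mathbb R^3\times\Sigma$, taken between two points of the brane.

For an unwarped Ricci-flat $\Sigma$ in pure gravity the scalars can be
included exactly. The linearized equation for a mass density $\varrho$
is $\nabla^2h_{00}=-16\pi G_{4+n}\,\varrho\,(n+1)/(n+2)$, and it gives
\begin{equation}\label{Uflat}
U(r)=(n+1)\,\mathcal S\,l_F^{2+n}\,\mathcal G(r)~.
\end{equation}

\subsection*{Gravitational potential on the brane}

It is known that $\mathcal G$ approaches its flat space form as
$r\to0$ \cite{Hear}. That limit does not exclude a shape for which the
flat form sets in only at extremely short distances, as the proposal
of \cite{Maz} requires. We need a bound at finite $r$. We use the
comparison method of Riemannian geometry \cite{CY}, which was extended
to negative effective dimension in \cite{WY}. The connection between
that notion and energy conditions in warped compactifications was made
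in \cite{Thermo}, where it served to bound KK masses.

Let $\rho$ be the distance from $y_0$ in $\Sigma$, and let a prime
denote $d/d\rho$ along a minimal geodesic from $y_0$. Suppose that the
ball $\rho\leq R_0$ is compact and meets no singularity or boundary of
$\Sigma$. Choose $k,K\geq0$ such that in this ball
\begin{equation}\label{hyp}
\sigma'\leq k~,\qquad R_{MN}\xi^M\xi^N\geq-(n+2)K^2~,
\end{equation}
where $\xi=\partial_0+\partial_\rho$ is null. The null energy
condition allows $K=0$. If the warp factor does not increase away from
the brane, one can take $k=0$. Nothing is assumed about the curvature
or warping outside the ball.

{\bf \emph{Step} 1. -} For the metric (\ref{metric}),
\[
R_{MN}\xi^M\xi^N=R^\Sigma_{\rho\rho}-(n+2)(\sigma''-\sigma'^2)~.
\]
Up to the cut locus, the expansion $\theta=\nabla^2_\Sigma\rho$ obeys
the Raychaudhuri inequality
$\theta'\leq-\theta^2/(n-1)-R^\Sigma_{\rho\rho}$. For $n=1$ we have
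$\theta=0$, and the terms containing it are absent. Define
\[
w=\frac{\Delta_f\rho+3/\rho}{n+2}
=\frac{\theta+3/\rho}{n+2}+\sigma'~.
\]
The Schwarz inequality gives
\[
\frac{\theta^2}{n-1}+\frac3{\rho^2}\geq
\frac{(\theta+3/\rho)^2}{n+2}~,
\]
and with Eq.(\ref{hyp}) we obtain
\begin{equation}\label{ricc}
w'\leq-(w-\sigma')^2+\sigma'^2+K^2=-w^2+2\sigma'w+K^2~.
\end{equation}

Let $\mu=\sqrt{k^2+K^2}$ and
\begin{equation}\label{zdef}
z(\rho)=e^{k\rho}\,\frac{\sinh\mu\rho}\mu~,\qquad
\bar w=\frac{z'}z=k+\mu\coth\mu\rho~,
\end{equation}
with $z=\rho$ if $\mu=0$. This function satisfies
$\bar w'=-\bar w^2+2k\bar w+K^2$. Wherever $w>\bar w$ we have $w>0$,
so Eq.(\ref{ricc}) and $\sigma'\leq k$ imply
\[
(w-\bar w)'\leq-(w+\bar w-2k)(w-\bar w)\leq-\frac2\rho(w-\bar w)~.
\]
Thus $\rho^2(w-\bar w)$ cannot increase where it is positive. It tends
to zero at $\rho=0$, since both $w$ and $\bar w$ equal $1/\rho+O(1)$
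there. Hence $w\leq\bar w$.

{\bf \emph{Step} 2. -} Let $R=\sqrt{|\mathbf x|^2+\rho^2}$ be the
distance in $\mathbb R^3\times\Sigma$ from the source $o=(0,y_0)$.
Since $\rho\bar w(\rho)$ is nondecreasing and $\rho\leq R$,
\[
\Delta_fR=\frac{3+\rho\,\Delta_f\rho}R=\frac{(n+2)\rho\,w}R
\leq(n+2)\,\bar w(R)~.
\]
Write the measure $e^fd{\rm vol}$ in polar coordinates about $o$ as
$J\,dR\,d\vartheta$, with $J=0$ beyond the cut point. Because
$\partial_R\ln J=\Delta_fR$, the ratio $j=J/z(R)^{n+2}$ starts at $1$
and is nonincreasing along each ray.

Consider now, in the ball $R<R_0$, the function
\[
\Phi(R)=\frac1{\mathcal S}\int_R^{R_0}\frac{dR'}{z(R')^{n+2}}~.
\]
For any test function $\varphi\geq0$ supported in this ball,
integration by parts along the rays gives
\begin{align*}
\int e^f\,\nabla\Phi\cdot\nabla\varphi
&=-\frac1{\mathcal S}\int d\vartheta\int j\,\partial_R\varphi\,dR\\
&=\varphi(o)+\frac1{\mathcal S}\int d\vartheta\int\varphi\,dj
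\leq\varphi(o)~.
\end{align*}
The same integral with $\mathcal G$ in place of $\Phi$ equals
$\varphi(o)$. So $\Phi-\mathcal G$ is subharmonic for $\Delta_f$
throughout the ball, including the source and the cut locus. On the
boundary $\Phi=0$ and $\mathcal G\geq0$. The maximum principle then
yields
\begin{equation}\label{green}
\mathcal G(r)\geq\frac1{\mathcal S}\int_r^{R_0}
\left(\frac{\mu\,e^{-kR}}{\sinh\mu R}\right)^{n+2}dR~.
\end{equation}
Flat infinite space gives equality, with $k=K=0$ and $R_0\to\infty$.

\subsection*{Uncertainty relation for brane induced space-time}

We combine Eqs.(\ref{pairU},\,\ref{UG},\,\ref{green}). Under the
assumptions stated with them, \emph{two brane localized clocks at
distance $r<R_0$, in any state and with any read-outs, satisfy}
\begin{multline}\label{main}
\delta_1\delta_2\geq(1-\epsilon)\,\frac{n+2}4\,l_F^{2+n}\,t\\
\times\int_r^{R_0}
\left(\frac{\mu\,e^{-kR}}{\sinh\mu R}\right)^{n+2}dR~.
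\end{multline}
A simpler form follows for $R_0=2r$. Using
$z(R)\leq Re^{(k+\mu)R}$ and $(n+2)(1-2^{-n-1})\geq n+1$, we get
\begin{equation}\label{local}
r^{1+n}\delta_1\delta_2\geq\frac{1-\epsilon}4\,l_F^{2+n}\,t\;
e^{-2(n+2)(k+\mu)r}~.
\end{equation}
This involves the geometry only within the distance $2r$ of the brane.

For a complete unwarped Ricci-flat extra space in pure gravity we use
Eq.(\ref{Uflat}) instead of Eq.(\ref{UG}) and let $R_0\to\infty$. Then
\begin{equation}\label{sharp}
r^{1+n}\delta_1\delta_2\geq\frac{1-\epsilon}2\,l_F^{2+n}\,t~.
\end{equation}
The coefficient $1/2$ cannot be raised, since the optimal clocks
constructed above reach it in flat infinite space. Setting
$r=\delta_1=\delta_2$ recovers the scaling (\ref{old}). In flat
infinite space the argument leading to Eq.(\ref{net}) also goes
through, with spheres in the bulk whose diagonal entries are
$U(r/2)$. For any number of clocks it places the limit of
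$\delta^2_{\rm opt}/t$ between $U(r)/2$ and $2^nU(r)$.

As an illustration take $n=2$, $l_F=10^{-17}$cm and $t=1$s. With equal
spatial and temporal resolution, Eq.(\ref{sharp}) gives about
$3\times10^{-12}$cm. The four-dimensional relation (\ref{karol}) gives
about $3\times10^{-19}$cm.

\subsection*{Shape and curvature of extra space}

The protection proposed in \cite{Maz} was to raise the KK mass gap of
a flat torus at fixed volume, and so to postpone the modification of
Newton's law to about $10^{-30}$cm. For a torus with period lattice
$\mathcal L$, the method of images shows directly that this is not
possible:
\[
U(r)=\sum_{\lambda\in\mathcal L}
\frac{l_F^{2+n}}{(r^2+|\lambda|^2)^{(1+n)/2}}
>\frac{l_F^{2+n}}{r^{1+n}}~.
\]
The shape affects only the terms with $\lambda\neq0$, and these are
all positive. This is consistent with \cite{Di}. What grows without
bound there is the ratio of the gap to that of an increasingly
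elongated rectangular torus, and Dienes notes that the gap itself
stays bounded at fixed volume.

Equation (\ref{green}) extends the conclusion to spaces for which no
such formula exists. Define $L$ by $l_F^{2+n}=L^nl_P^2$. Whenever
$k=K=0$ within the distance $2r$ of the brane, the estimate used for
Eq.(\ref{local}) gives
\[
\frac{U(r)}{l_P^2/r}\geq\frac12\left(\frac Lr\right)^n~.
\]
This covers tori, Calabi-Yau manifolds and spheres, at every smooth
point of their moduli spaces. It also covers smooth warped spaces that
obey the null energy condition and whose warp factor falls away from
the brane. None of these can reduce the product $\delta_1\delta_2$
below half of its flat space optimum, to leading order in $t$. In the
numerical example above this allows a gain in resolution of at most
$2^{1/5}\simeq1.15$, whereas seven orders of magnitude would be needed
to return to the four-dimensional value.

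Equation (\ref{local}) also shows what a protecting geometry must
have. To lower $\delta_1\delta_2$ by a factor $Q>2$ below the flat
space optimum, the extra space must either have a singularity or
boundary within $2r$ of the brane, or satisfy there
\begin{equation}\label{need}
k+\sqrt{k^2+K^2}\geq\frac{\ln(Q/2)}{2(n+2)\,r}~,
\end{equation}
where we have dropped $\epsilon$. Hyperbolic extra dimensions
\cite{KMST} have $K\neq0$, and a redshifted brane of the
Randall-Sundrum type \cite{RS} has $k\neq0$. An exponential factor in
Eq.(\ref{green}) is unavoidable. For hyperbolic three-space of radius
$\ell$ we have $K^2=2/5\ell^2$, the heat kernel at coincident points
is $(4\pi u)^{-3/2}e^{-u/\ell^2}$, and
\[
\mathcal G(r)=\int_0^\infty\frac{du}{(4\pi u)^3}\,
e^{-r^2/4u-u/\ell^2}
\]
falls as $e^{-r/\ell}$ times a power of $r$. This space is open while
the torus is compact. Suppression is thus governed by the geometry
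next to the brane, and the distinction drawn in \cite{Maz} between
compact and open extra dimensions does not decide it.

\subsection*{Concluding remarks}

For clocks that gravitate through their total energies, the best
accuracy over a long time is fixed by the matrix condition
(\ref{sdp}). The lower bound allows every state, every local read-out
and every smooth interaction of the form (\ref{ham}), and explicit
clocks attain it. It does not rely on the spreading of a free clock,
so it persists when the clocks are supported. On a brane it leads to
Eq.(\ref{main}), which turns the estimate (\ref{old}) into an
inequality for general extra spaces and rules out protection by shape
moduli.

These results have definite limits. The supports are idealized, and
clocks that exchange signals or use their multipole moments to cancel
the coupling are not covered. The optimal clocks are abstract quantum
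systems, and we have not shown that known matter can realize them with
a size as small as their resolution. The constant in the remainder of
Eq.(\ref{pair}) has not been evaluated, nor its exponent optimized.
The bound on $U(r)$ is a statement of linearized Einstein gravity, and
it does not include a curvature term on the brane.

The limits on the fundamental scale inferred in \cite{Maz} from cosmic
rays and photon arrival times need a further postulate, namely that
the uncertainty is a fluctuation of the background metric acting on
every wavelength. Our derivation does not supply this postulate. The
effect established here is a mutual disturbance of the clocks, and it
decreases as they are moved apart. We therefore claim no new numerical
limit on $l_F$. If the postulate is adopted, however, the limits that
follow from it cannot be avoided by changing the shape of a flat extra
space.

\end{document}
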